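\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[square,numbers]{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\null\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kernel bounds for operators with first-order boundary degeneracy via an energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Gaussian upper bounds of Negro and Spina for the heat kernel of
\begin{equation*}
\sum_{i,j=1}^{N+1}q_{ij}D_{ij}+\frac{b\cdot\nabla_x+cD_y}{y}
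\end{equation*}
in the half-space $\R^{N+1}_+$, with Neumann or oblique derivative boundary conditions, for real and complex times. The proof rests on a weighted energy inequality. It uses no Sobolev or Nash inequality and no iteration.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the Gaussian upper bounds for the heat kernel of the singular operator
\begin{equation}\label{def L}
\mathcal L=\sum_{i,j=1}^{N+1}q_{ij}D_{ij}+\frac{b\cdot\nabla_x+cD_y}{y}
\end{equation}
on $\R^{N+1}_+=\{(x,y):x\in\R^N,\ y>0\}$. The matrix $Q=(q_{ij})$ is real, constant, symmetric and positive definite. We write $\gamma=q_{N+1,N+1}$ and assume that $m:=c/\gamma>-1$ and that $b=0$ if $c=0$. The condition at $y=0$ is of Neumann type when $b=0$ and of oblique type otherwise.

\medskip
The simplest example is $\Delta_x+B_y$, with $B_y=D_{yy}+\frac myD_y$, which arises in the extension problem of \cite{CS}. Its kernel is the product of a Gauss kernel and a Bessel kernel, see \cite{MNS-Caffarelli}. There is no such product formula in the presence of the mixed derivatives $D_{x_iy}$.

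\medskip
The upper bounds for \eqref{def L} are due to Negro and Spina \cite{NS}, who later used them to obtain matching lower bounds \cite{NS-Sharp}. Their proof starts from weighted Gagliardo--Nirenberg inequalities, with separate cases according to $N$ and to the sign of $m$. It then passes to an auxiliary measure, proves $L^\infty$-bounds for perturbed semigroups, deduces ultracontractivity, and reaches complex times by the Phragm\'en--Lindel\"of theorem. Another route is the general theory of degenerate parabolic equations, which relies on weighted Sobolev inequalities and Moser iteration. We refer to \cite{Sturm} and, for $A_2$ weights (here $|m|<1$), to \cite{AN,Baadi}. Closest in spirit to our argument is \cite[Section 5]{MNS-Singular}, where, after a Fourier transform in $x$, the resulting one-dimensional semigroups are dominated by $e^{tB_y}$.

\medskip
Our main results are Theorems \ref{main} and \ref{oblique}. They show that $\mathcal L$ generates a contractive analytic semigroup in $L^2(\R^{N+1}_+;y^mdxdy)$, whose kernel with respect to $y^mdxdy$ satisfies
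\begin{equation*}
0\le p_{\mathcal L}(t,z_1,z_2)\le Ct^{-\frac{N+1}2}
y_1^{-\frac m2}\Big(1\wedge\frac{y_1}{\sqrt t}\Big)^{\frac m2}
y_2^{-\frac m2}\Big(1\wedge\frac{y_2}{\sqrt t}\Big)^{\frac m2}
\exp\Big(-\frac{|z_1-z_2|^2}{kt}\Big)
\end{equation*}
for $t>0$ and $z_i=(x_i,y_i)$, together with the corresponding bound for complex times. This recovers the kernel estimates of \cite{NS}, in a slightly larger sector. All $N\ge0$ and all $m>-1$ are treated at once.

\medskip
The proof goes as follows. In Section \ref{L2} we work with the operators $y^{-m}\mathrm{div}(y^mA\nabla)$, where $A$ is constant but not symmetric. This class contains \eqref{def L} and is stable under adjoints. Although $B_y$ does not commute with these operators, $\Delta_x$ does, so a small multiple of $\Delta_x$ can be split off. This provides the smoothing in $x$.

Section \ref{energy} contains the main step. We integrate the square of a solution against the product of a Gaussian and the backward Bessel kernel. If the Gaussian is constant along the conormal direction, the terms in which the Bessel kernel is differentiated cancel exactly, and the integral decreases in time. Since the Bessel kernel concentrates at a point, this gives a pointwise bound for the solution which already carries the right power of $y$. In Section \ref{kernel} the kernel estimates follow by duality, for real and complex times together. Section \ref{general} returns to \eqref{def L}.

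\medskip
Several of the tools are classical. The Gaussian weight is that of Aronson \cite{Aronson}, see also the integral maximum principle in \cite{Grigoryan}, and its tilt is the change of variables of \cite[Section 5]{NS}. Testing against a backward heat kernel is a familiar device, see \cite{BGL}. Lemma \ref{Davies} goes back to Gaffney \cite{Gaffney}, and Section \ref{kernel} follows the method of Davies \cite{Davies}. Our contribution is the use of the Bessel weight, together with Lemma \ref{split}, in place of Sobolev inequalities. Unlike Moser iteration, this argument requires constant coefficients.

\bigskip
\noindent\textbf{Notation.} Points of $\R^{N+1}_+$ are written $z=(x,y)$. We set $d\mu=y^mdxdy$ and $L^p_m=L^p(\R^{N+1}_+;d\mu)$, with norm $\|\cdot\|_p$. The inner product of $L^2_m$ is $\langle\cdot,\cdot\rangle$, and the dot product of $\C^{N+1}$ is bilinear. We put $\Sigma_\theta=\{t\in\C\setminus\{0\}:|\Arg t|<\theta\}$. The symbols $\wedge,\vee$ stand for minimum and maximum, and $f\simeq g$ means that $f/g$ lies between two positive constants. The value of $C$ may change from line to line.

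\section{The operator $\mathcal L_A=y^{-m}\mathrm{div}(y^mA\nabla)$ in $L^2_m$}\label{L2}

Let $m>-1$ and let $A$ be a real $(N+1)\times(N+1)$ matrix such that, for some $\lambda>0$,
\begin{equation}\label{ell}
\Rp\,(A\zeta\cdot\overline\zeta)\ge\lambda|\zeta|^2,\qquad \zeta\in\C^{N+1}.
\end{equation}
It is enough to check this for real $\zeta$. We write the last row of $A$ as $\gamma(\ell,1)$, with $\gamma>0$ and $\ell\in\R^N$, and we set
\begin{equation*}
\theta_A=\frac\pi2-\max_{|\zeta|=1}|\Arg(A\zeta\cdot\overline\zeta)|\in\Big(0,\frac\pi2\Big].
\end{equation*}
On $H^1_m=\{u\in L^2_m:\nabla u\in L^2_m\}$ we consider the form
\begin{equation*}
\mathfrak a(u,v)=\int A\nabla u\cdot\nabla\overline v\,d\mu .
\end{equation*}
The operator $\mathcal L=\mathcal L_A$ is defined as usual: $u\in D(\mathcal L)$ and $\mathcal Lu=f$ mean that $u\in H^1_m$, $f\in L^2_m$ and $\mathfrak a(u,v)=-\langle f,v\rangle$ for all $v\in H^1_m$. It is the realization of
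\begin{equation}\label{expr}
y^{-m}\mathrm{div}(y^mA\nabla u)=\mathrm{Tr}(AD^2u)+\frac{m\gamma}{y}(\ell\cdot\nabla_xu+D_yu)
\end{equation}
with the conormal condition $\lim_{y\to0}y^m(\ell\cdot\nabla_xu+D_yu)=0$. The transposed matrix also satisfies \eqref{ell}, and we have $\mathcal L_A^*=\mathcal L_{A^t}$ and $\theta_{A^t}=\theta_A$.

\begin{prop}\label{generation}
$\mathcal L$ generates a contractive analytic semigroup $(e^{t\mathcal L})_{t\in\Sigma_{\theta_A}}$ in $L^2_m$, which is positive for $t>0$. If $I_su(z)=u(sz)$, then
\begin{equation}\label{scaling}
e^{s^2t\mathcal L}=I_s^{-1}e^{t\mathcal L}I_s,\qquad s>0,\quad t\in\Sigma_{\theta_A}.
\end{equation}
\end{prop}
{\sc Proof.} The form is densely defined, continuous and closed, and $|\Arg\mathfrak a(u,u)|\le\frac\pi2-\theta_A$ for $u\neq0$. Such a form defines a contractive analytic semigroup in $\Sigma_{\theta_A}$, see \cite[Section 1.4]{Ouhabaz}. The form is real, and for real $u\in H^1_m$ we have $u^+\in H^1_m$ and $\mathfrak a(u^+,u^-)=0$. This implies positivity, see \cite[Theorem 2.6]{Ouhabaz}. A change of variables in $\mathfrak a$ gives $\mathcal LI_s=s^2I_s\mathcal L$, hence \eqref{scaling}.
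\qed

Let $\delta=\lambda/2$ and $A_0=A-\delta\,\mathrm{diag}(1,\dots,1,0)$. The matrix $A_0$ satisfies \eqref{ell} with constant $\lambda/2$ and has the same last row as $A$. We denote its form and its operator by $\mathfrak a_0$ and $\mathcal L_0$. Let $H_s=e^{s\Delta_x}$ be the convolution in $x$ with $(4\pi s)^{-N/2}e^{-|x|^2/4s}$.

\begin{lem}\label{split}
For every $t>0$ one has $e^{t\mathcal L}=H_{\delta t}\,e^{t\mathcal L_0}$.
\end{lem}
{\sc Proof.} The operator $H_s$ is self-adjoint in $L^2_m$ and commutes with $\nabla$. Hence it preserves $H^1_m$, and $\mathfrak a_0(u,H_sv)=\mathfrak a_0(H_su,v)$. For $f\in L^2_m$ put $u(t)=e^{t\mathcal L_0}f$ and $g(t)=H_{\delta t}u(t)$. If $t>0$ and $v\in H^1_m$, then
\begin{equation*}
\langle g',v\rangle=\delta\langle\Delta_xg,v\rangle+\langle\mathcal L_0u,H_{\delta t}v\rangle
=-\delta\langle\nabla_xg,\nabla_xv\rangle-\mathfrak a_0(g,v)=-\mathfrak a(g,v).
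\end{equation*}
Thus $g(t)\in D(\mathcal L)$ and $g'=\mathcal Lg$. Since $g(0^+)=f$, we conclude that $g(t)=e^{t\mathcal L}f$.
\qed

\section{Weighted energy inequalities}\label{energy}

Let $0<\eps\le\theta_A$, $|\theta|\le\theta_A-\eps$ and $u(s)=e^{se^{i\theta}\mathcal L}f$, with $f\in L^2_m$. Let $W(s,z)$ be a real weight, $C^1$ in $s$ and Lipschitz in $z$, with $W$, $D_sW$ and $\nabla W$ bounded. Then $Wu\in H^1_m$ for $s>0$, and therefore
\begin{equation}\label{identity}
\frac d{ds}\int W|u|^2d\mu=\int\Big[D_sW\,|u|^2-2\Rp\big(e^{i\theta}A\nabla u\cdot\nabla(W\overline u)\big)\Big]d\mu.
\end{equation}
Moreover $\Rp(e^{i\theta}A\zeta\cdot\overline\zeta)\ge\lambda\sin\eps\,|\zeta|^2$. For any positive Lipschitz function $G$, Young's inequality then gives the pointwise bound
\begin{equation}\label{young}
\begin{split}
-2\Rp\big(e^{i\theta}A\nabla u\cdot\nabla(G\overline u)\big)
&\le-2\lambda\sin\eps\,G|\nabla u|^2+2\|A\||\nabla G||u||\nabla u|\\
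&\le K\frac{|\nabla G|^2}{G}|u|^2,\qquad K=\frac{\|A\|^2}{2\lambda\sin\eps}.
\end{split}
\end{equation}

\begin{lem}\label{Davies}
Let $\psi$ be real, bounded and Lipschitz, with $|\nabla\psi|\le\alpha$. Then
\begin{equation*}
\|e^{\psi}e^{t\mathcal L}f\|_2\le e^{2K\alpha^2|t|}\|e^{\psi}f\|_2,\qquad t\in\Sigma_{\theta_A-\eps},\quad f\in L^2_m.
\end{equation*}
\end{lem}
{\sc Proof.} With $W=G=e^{2\psi}$, \eqref{identity} and \eqref{young} give $\frac d{ds}\|e^\psi u\|_2^2\le4K\alpha^2\|e^\psi u\|_2^2$.
\qed

Our second weight is built from the even entire function
\begin{equation*}
h(r)=\sum_{n=0}^\infty\frac{(r/2)^{2n}}{n!\,\Gamma\big(n+\frac{m+1}2\big)}=\Big(\frac r2\Big)^{-\nu}I_\nu(r),\qquad\nu=\frac{m-1}2>-1,
\end{equation*}
where $I_\nu$ is the modified Bessel function. The series shows that $h>0$ on $\R$ and that $h''+\frac mrh'=h$. The classical asymptotics $I_\nu(r)\sim(2\pi r)^{-1/2}e^r$ as $r\to\infty$, see \cite[(10.40.1)]{NIST}, gives $h(r)\simeq(1+r)^{-m/2}e^r$ for $r\ge0$. For fixed $y_0>0$ we define
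\begin{equation}\label{pB}
\begin{split}
p_B(t,y)&=t^{-\frac{m+1}2}\exp\Big(-\frac{y^2+y_0^2}{4t}\Big)\,h\Big(\frac{yy_0}{2t}\Big)\\
&\simeq t^{-\frac12}(t+yy_0)^{-\frac m2}\exp\Big(-\frac{(y-y_0)^2}{4t}\Big),\qquad t,y>0,
\end{split}
\end{equation}
where the implicit constants depend only on $m$. Up to a constant factor, $p_B$ is the heat kernel of $B_y=D_{yy}+\frac myD_y$ with pole at $y_0$. We need only the following properties.

\begin{lem}\label{Bessel}
Let $J\subset(0,\infty)$ be a compact interval. There exist $C,\kappa>0$, independent of $y_0$, for which the following hold.
\begin{itemize}
\item[(i)] $D_tp_B=B_yp_B$, and $p_B$, $D_yp_B$, $y^{-1}D_yp_B$, $D_{yy}p_B$ are bounded on $J\times(0,\infty)$.
\item[(ii)] If $U\ge0$ is continuous on $(0,\infty)$, then
$\displaystyle U(y_0)\le C\liminf_{t\to0}\int_0^\infty U(y)p_B(t,y)\,y^mdy$.
\item[(iii)] $p_B(t,y)\le C(1+y_0)^{-m}e^{-\kappa(y-y_0)^2}$ for $t\in J$ and $y>0$.
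\end{itemize}
\end{lem}
{\sc Proof.} (i) Write $p_B=Ph(r)$ with $r=yy_0/2t$. Differentiating, we find
\begin{equation*}
(D_t-B_y)p_B=\frac{y_0^2}{4t^2}\,P\,\Big(h-h''-\frac mrh'\Big)=0.
\end{equation*}
The coefficients of $h$ are non-negative, so Taylor's formula gives $h'(r)+\frac12h''(r)\le h(r+1)$ for $r\ge0$. Thus $h,h',h''$ grow at most exponentially, and $p_B$, $D_yp_B$, $D_{yy}p_B$ are bounded. Since $D_yp_B(t,0)=0$, so is $y^{-1}D_yp_B$.

(ii) If $|y-y_0|\le\sqrt t\le y_0/2$, then \eqref{pB} gives $p_B(t,y)y^m\simeq t^{-1/2}$. Hence the integral dominates a fixed multiple of the mean of $U$ over $[y_0-\sqrt t,y_0+\sqrt t]$.

(iii) Let $d=|y-y_0|$. Both $1+yy_0$ and $(1+y_0)^2$ lie between $\frac12(1+y\wedge y_0)^2$ and $(1+y\wedge y_0)^2(1+d)^2$. Hence $(t+yy_0)^{-m/2}\le C(1+y_0)^{-m}(1+d)^{|m|}$ for $t\in J$. The last factor is absorbed by the Gaussian in \eqref{pB}.
\qed

The next estimate, at time $t=1$, is the core of the proof.

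\begin{prop}\label{key}
There exist $C,\kappa>0$ such that, for all $f\in L^2_m$ and $z_0=(x_0,y_0)\in\R^{N+1}_+$,
\begin{equation*}
|e^{\mathcal L}f(z_0)|^2\le C(1+y_0)^{-m}\int e^{-\kappa|z-z_0|^2}|f(z)|^2\,d\mu(z).
\end{equation*}
\end{prop}
{\sc Proof.} Let $u(s)=e^{s\mathcal L_0}f$. Let $K$ be the constant in \eqref{young} for the matrix $A_0$ and $\theta=0$, and put $M=4K(1+|\ell|^2)$. For $0\le s\le1$ define
\begin{equation*}
G(s,z)=\exp\Big(-\frac{|X|^2}{\tau}\Big),\qquad X=x-x_0-(y-y_0)\ell,\qquad\tau=4\delta+M(1-s).
\end{equation*}
We have $D_sG=-M|X|^2\tau^{-2}G$ and $\nabla G=-2\tau^{-1}G\,(X,-\ell\cdot X)$. Therefore
\begin{equation}\label{G}
D_sG+K\frac{|\nabla G|^2}{G}\le0,\qquad\ell\cdot\nabla_xG+D_yG=0.
\end{equation}
For $0<\sigma\le1$ let $w(s,y)=p_B(\sigma+\gamma(1-s),y)$, so that $D_sw=-\gamma B_yw$. We claim that
\begin{equation*}
E(s)=\int Gw\,|u|^2\,d\mu
\end{equation*}
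is non-increasing on $[0,1]$.

By Lemma \ref{Bessel}(i), we may use \eqref{identity} for $\mathcal L_0$ with $W=Gw$. Put $g=G|u|^2$. Since $w$ depends only on $s$ and $y$, and the last row of $A_0$ is $\gamma(\ell,1)$, the second relation in \eqref{G} gives
\begin{equation*}
2G\Rp\big(\overline u\,A_0\nabla u\cdot\nabla w\big)=\gamma\,(\ell\cdot\nabla_xg+D_yg)\,D_yw .
\end{equation*}
Consequently, for $0<s<1$,
\begin{align*}
E'(s)={}&\int w\,\Big[D_sG\,|u|^2-2\Rp\big(A_0\nabla u\cdot\nabla(G\overline u)\big)\Big]d\mu\\
&-\gamma\int\Big[g\,B_yw+(\ell\cdot\nabla_xg+D_yg)\,D_yw\Big]d\mu .
\end{align*}
The first integral is non-positive by \eqref{young} and \eqref{G}. The second one vanishes. Indeed $g,\nabla g\in L^1_m$, so $\int_{\R^N}\nabla_xg\,dx=0$ for a.e.\ $y$, and the integral equals
\begin{equation*}
\int_0^\infty F'(y)\,dy,\qquad F(y)=y^mD_yw\int_{\R^N}g\,dx .
\end{equation*}
By Lemma \ref{Bessel}(i), both $F'$ and $F/y$ belong to $L^1(0,\infty)$. The first fact shows that $F$ has limits at $0$ and at $\infty$, and the second that these limits are zero. Since $E$ is continuous on $[0,1]$, the claim follows.

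Now $u(1)\in H^1_m$, so the map $y\mapsto u(1,\cdot,y)$ is continuous from $(0,\infty)$ to $L^2(\R^N)$. Hence $e^{\mathcal L}f=H_\delta u(1)$, see Lemma \ref{split}, is a continuous function, and so is
\begin{equation*}
U(y)=\int_{\R^N}G(1,x,y)\,|u(1,x,y)|^2\,dx .
\end{equation*}
As $G(1,x,y_0)=e^{-|x-x_0|^2/4\delta}$, Jensen's inequality gives
\begin{equation*}
|e^{\mathcal L}f(z_0)|^2\le(4\pi\delta)^{-\frac N2}\,U(y_0).
\end{equation*}
On the other hand, the inequality $E(1)\le E(0)$ reads
\begin{equation*}
\int_0^\infty U(y)\,p_B(\sigma,y)\,y^mdy\le\int G(0,z)\,p_B(\sigma+\gamma,y)\,|f(z)|^2\,d\mu .
\end{equation*}
Letting $\sigma\to0$ and using parts (ii) and (iii) of Lemma \ref{Bessel}, we obtain
\begin{equation*}
U(y_0)\le C(1+y_0)^{-m}\int\exp\Big(-\frac{|X|^2}{4\delta+M}-\kappa(y-y_0)^2\Big)|f(z)|^2\,d\mu .
\end{equation*}
Since $|z-z_0|\le|X|+(1+|\ell|)|y-y_0|$, the statement follows with a smaller $\kappa$.
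\qed

\section{Kernel estimates}\label{kernel}

We use the Dunford--Pettis theorem in the following form, see e.g.\ \cite{AB}: a bounded operator $S:L^1_m\to L^\infty$ is an integral operator, its kernel is unique a.e., and the $L^\infty$-norm of the kernel equals $\|S\|$. Pointwise statements on kernels are understood up to modification on a null set. To compare the next theorem with the estimate in the Introduction, note that $(y\vee\sqrt t)^{-1}=y^{-1}(1\wedge y/\sqrt t)$.

\begin{teo}\label{main}
Let $m>-1$, let $A$ satisfy \eqref{ell} and let $\mathcal L=\mathcal L_A$. For every $t\in\Sigma_{\theta_A}$ there is a kernel $p_{\mathcal L}(t,\cdot,\cdot)$, non-negative if $t>0$, such that
\begin{equation}\label{repr}
e^{t\mathcal L}f(z_1)=\int p_{\mathcal L}(t,z_1,z_2)f(z_2)\,d\mu(z_2),\qquad f\in L^2_m .
\end{equation}
For every $0<\eps<\theta_A$ there exist $C,k>0$ such that, for $t\in\Sigma_{\theta_A-\eps}$,
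\begin{equation}\label{bound}
|p_{\mathcal L}(t,z_1,z_2)|\le\frac{C\,|t|^{-\frac{N+1}2}}{\big(y_1\vee\sqrt{|t|}\big)^{\frac m2}\big(y_2\vee\sqrt{|t|}\big)^{\frac m2}}\exp\Big(-\frac{|z_1-z_2|^2}{k|t|}\Big).
\end{equation}
After enlarging $C$ and $k$, the denominator can be replaced by $\big(y_i\vee\sqrt{|t|}\big)^{m}$, for $i=1$ or $i=2$.
\end{teo}
{\sc Proof.} By \eqref{scaling}, a kernel at time $t$ yields the kernel $s^{-(N+1+m)}p_{\mathcal L}(t,z_1/s,z_2/s)$ at time $s^2t$, and \eqref{bound} is invariant under this scaling. We may therefore assume that $|t|=2/\sin\frac\eps2$. Then $|\Arg(1-2/t)|\le\frac\eps2$, so that $t-2\in\Sigma_{\theta_A-\eps/2}$.

Let $\psi$ be real, bounded and Lipschitz, with $|\nabla\psi|\le\alpha$. Put $T(s)=e^\psi e^{s\mathcal L}e^{-\psi}$ and $\rho(y)=(1+y)^{m/2}$. We apply Proposition \ref{key} to $e^{-\psi}f$. Since $2\alpha r-\kappa r^2\le\alpha^2/\kappa$ for all $r$, we get
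\begin{equation*}
\|\rho\,T(1)f\|_\infty\le Ce^{C\alpha^2}\|f\|_2 .
\end{equation*}
The same bound holds for $T(1)^*$, which corresponds to $A^t$ and $-\psi$. By duality and by Lemma \ref{Davies}, respectively,
\begin{equation*}
\|T(1)f\|_2\le Ce^{C\alpha^2}\|f/\rho\|_1,\qquad\|T(t-2)f\|_2\le e^{C\alpha^2}\|f\|_2 .
\end{equation*}
Writing $T(t)=T(1)T(t-2)T(1)$, we conclude that
\begin{equation*}
\|\rho\,T(t)f\|_\infty\le C_1e^{C_1\alpha^2}\|f/\rho\|_1,
\end{equation*}
where $C_1$ depends only on $N,A,m,\eps$.

We now apply the Dunford--Pettis theorem to $\rho\,T(t)\rho$. For $\psi=0$ it provides a kernel satisfying \eqref{repr} whenever $f$ has compact support in $\R^{N+1}_+$. For general $\psi$, the uniqueness of kernels gives
\begin{equation*}
\rho(y_1)\rho(y_2)\,|p_{\mathcal L}(t,z_1,z_2)|\le C_1\exp\big(C_1\alpha^2-\psi(z_1)+\psi(z_2)\big)\quad\text{a.e.}
\end{equation*}
Take $\psi(z)=(-n)\vee(\xi\cdot z)\wedge n$ and $\alpha=|\xi|$, with $n\in\N$ and $\xi\in\mathbb Q^{N+1}$. Outside a single null set we may let $n\to\infty$ and then $\xi\to(z_1-z_2)/(2C_1)$. The right-hand side tends to $C_1\exp(-|z_1-z_2|^2/4C_1)$, and this proves \eqref{bound}.

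By \eqref{bound}, $p_{\mathcal L}(t,z_1,\cdot)\in L^2_m$, so \eqref{repr} extends to all $f\in L^2_m$ by density. Positivity comes from Proposition \ref{generation}. Finally, the quotient of $y_1\vee\sqrt{|t|}$ and $y_2\vee\sqrt{|t|}$, in either order, is at most $1+|y_1-y_2|/\sqrt{|t|}$. Any power of this quantity is absorbed by the Gaussian, which gives the last assertion.
\qed

\begin{cor}\label{model}
Let $m=c>-1$, $a\in\R^N$, $|a|<1$, and let $\mathcal L=\Delta_x+2a\cdot\nabla_xD_y+B_y$ be the operator associated with the form
\begin{equation*}
\mathfrak a(u,v)=\int\big(\nabla u\cdot\nabla\overline v+2D_yu\;a\cdot\nabla_x\overline v\big)\,y^cdxdy,\qquad u,v\in H^1_c .
\end{equation*}
The conclusions of Theorem \ref{main} hold for $\mathcal L$ and for $\mathcal L^*$, with $\frac\pi2-\arcsin|a|$ in place of $\theta_A$.
\end{cor}
{\sc Proof.} Here $A=\left(\begin{smallmatrix}I&2a^t\\0&1\end{smallmatrix}\right)$, and $\big|A\zeta\cdot\overline\zeta-|\zeta|^2\big|\le|a||\zeta|^2$. Hence \eqref{ell} holds and $\theta_{A^t}=\theta_A\ge\frac\pi2-\arcsin|a|$.
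\qed

\begin{os}
{\rm Since $\arcsin|a|\le\arctan\frac{|a|}{1-|a|}$, the sector in Corollary \ref{model} contains the one in \cite{NS}. The statements in \cite{NS} also include $p_{\mathcal L}(t,\cdot,\cdot)\in L^\infty$. For $c\ge0$ this follows from \eqref{bound}. For $c<0$ it has to be read as local boundedness, which again follows from \eqref{bound}. Indeed, already for $a=0$, the product formula and \eqref{pB} show that $p_{\mathcal L}(1,z,z)\simeq(1+y)^{-c}$ is unbounded.}
\end{os}

\section{The general operator with oblique boundary conditions}\label{general}

Let $\mathcal L$ be as in \eqref{def L}, and let $m=c/\gamma$. Set $\ell=b/c$ if $c\ne0$ and $\ell=0$ if $c=0$, and write
\begin{equation*}
Q=\begin{pmatrix}Q_N&q^t\\q&\gamma\end{pmatrix},\qquad
A=\begin{pmatrix}Q_N&(2q-\gamma\ell)^t\\\gamma\ell&\gamma\end{pmatrix}.
\end{equation*}
The symmetric part of $A$ is $Q$, and $m\gamma(\ell,1)=(b,c)$. Thus \eqref{expr} is the differential expression \eqref{def L}, and the conormal condition becomes
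\begin{equation}\label{bc}
\lim_{y\to0}y^{\frac c\gamma}(b\cdot\nabla_xu+cD_yu)=0\quad(c\ne0),\qquad\quad\lim_{y\to0}D_yu=0\quad(c=0).
\end{equation}
Accordingly, the realization of \eqref{def L} under \eqref{bc} is $\mathcal L_A$.

\begin{os}
{\rm This is the realization used in \cite{NS}. There it is obtained from a multiple of the operator in Corollary \ref{model} by invertible linear maps $S$ which preserve the coordinate $y$. For such maps a change of variables in the form gives $\mathcal L_A(u\circ S)=(\mathcal L_{SAS^t}u)\circ S$. Hence the operator of \cite{NS} is $\mathcal L_{\tilde A}$, for a matrix $\tilde A$ with symmetric part $Q$ and last row $\gamma(\ell,1)$. The difference $\tilde A-A$ is skew-symmetric and acts only on the $x$ variables. By Plancherel's theorem in $x$, it does not contribute to the form.}
\end{os}

\begin{teo}\label{oblique}
Let $Q$ be positive definite, let $\frac c\gamma>-1$, and let $b=0$ if $c=0$. The operator \eqref{def L} with boundary condition \eqref{bc} generates a contractive analytic semigroup of integral operators in $L^2_{c/\gamma}$. Its kernel with respect to $y^{c/\gamma}dxdy$ satisfies, for some $C,k>0$ and all $t>0$,
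\begin{equation*}
0\le p_{\mathcal L}(t,z_1,z_2)\le Ct^{-\frac{N+1}2}\prod_{i=1}^2y_i^{-\frac c{2\gamma}}\Big(1\wedge\frac{y_i}{\sqrt t}\Big)^{\frac c{2\gamma}}\exp\Big(-\frac{|z_1-z_2|^2}{kt}\Big).
\end{equation*}
The same upper bound, with $|t|$ in place of $t$ and with constants depending on $\eps$, holds for $|p_{\mathcal L}|$ in every sector $\Sigma_{\theta_A-\eps}$.
\end{teo}
{\sc Proof.} The matrix $A$ satisfies \eqref{ell} because its symmetric part is $Q$. We apply Proposition \ref{generation} and Theorem \ref{main} with $m=c/\gamma$.
\qed

\end{document}
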